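\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Resolvent asymptotics for Dirac operators]{A short proof of resolvent
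asymptotics for Dirac operators with imaginary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Arnal, Nguyen Duc and Siegl, which
expresses the resolvent norm of a massive one-dimensional Dirac operator with an
unbounded imaginary potential through that of the Airy-Dirac operator. We compare
the potential with its tangent at the turning point on the whole real line, so
that neither a partition of unity nor a pseudomode construction is needed. The
required bound on the Airy-Dirac resolvent follows, for all masses at once, from a
commutator identity and Gronwall's inequality. Under the same assumptions, the
remainder is the square of the one known before.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We consider the Dirac operator in $L^2(\R,\C^2)$
\begin{equation}\label{H.intro}
H=\begin{pmatrix} m+iV(x) & -i\partial_x\\ -i\partial_x & -m+iV(x)\end{pmatrix}
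\end{equation}
with a mass $m>0$ and a real function $V$ which increases to $+\infty$ at a
power-like rate as $x\to+\infty$ (see Assumption~\ref{asm:V}). The problem is to
determine $\|(H-\la_b)^{-1}\|$ along curves $\la_b=a(b)+ib$ close to the imaginary
axis as $b\to+\infty$, and hence the shape of the pseudospectra of $H$ there.

For Schr\"odinger operators, this question was studied in
\cite{Boulton,PravdaStarov,BordeauxMontrieux,ArnalSiegl}. The answer is given by
the imaginary Airy operator, which arises when $V$ is linearised at the turning
point $x_b$, where $V(x_b)=b$. For Dirac operators, pseudomodes were constructed
in \cite{KrejcirikNguyen}, and the asymptotics of the resolvent norm were found by
Arnal, Nguyen Duc and Siegl in \cite{ANS}. Let $A_m$ be the operator
\eqref{H.intro} with $V(x)=x$ and let
\begin{equation}\label{mb.mub}
m_b:=\frac{m}{V'(x_b)^{\frac12}},\qquad \mu_b:=\frac{a(b)}{V'(x_b)^{\frac12}}.
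\end{equation}
Their main result \cite[Thm.~2.8]{ANS} says that if $\mu_b=\BigO(1)$, then as
$b\to+\infty$
\begin{equation}\label{ANS.thm}
\|(H-\la_b)^{-1}\|=\|(A_{m_b}-\mu_b)^{-1}\|\,V'(x_b)^{-\frac12}
\left(1+\BigO\big(x_b^{-\frac12}+b^{-\frac12}\big)\right).
\end{equation}

The proof in \cite{ANS} adapts the localisation scheme of \cite{ArnalSiegl}. It
estimates $H-\la_b$ separately near $x_b$ and away from it, builds a pseudomode,
and joins the estimates by a partition of unity. The commutators with the cut-offs
have to be iterated a number of times that depends on the growth of $V$. Two
further ingredients enter. The operator $H$ is realised by means of generalised
coercivity \cite{AlmogHelffer} and Schur complement dominance \cite{Gerhat}, and
$\|(A_m-\mu)^{-1}\|$ is estimated in three regimes of $m$, with small masses
treated by functional calculus for a conjugated harmonic oscillator.

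We prove \eqref{ANS.thm} without these tools, and with the remainder
$\BigO(x_b^{-1}+b^{-1})$, see Theorem~\ref{thm:main}. The first of two
observations is that, although $V$ is close to its tangent only near $x_b$, the
\emph{reciprocals} are close everywhere:
\begin{equation}\label{recip.intro}
\left|\frac1{V(x)-b}-\frac1{V'(x_b)(x-x_b)}\right|\ls\frac1b,
\qquad x\in\R\setminus\{x_b\}.
\end{equation}
In the second resolvent identity for $H$ and its linearisation, each of the two
resolvents absorbs one of the denominators in \eqref{recip.intro}. This bounds the
difference of the resolvents in norm, and so gives the upper and the lower
estimate in \eqref{ANS.thm} together.

The second observation concerns $G(\mu)=(A_m-\mu)^{-1}$. With $p=-i\partial_x$ we
have $[p,A_m]=1$, so the derivative $G'=G^2$ is the commutator $[G,p]$. Its norm is
therefore bounded linearly, rather than quadratically, in $\|G\|$, and Gronwall's
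inequality yields
\begin{equation}\label{Airy.intro}
\frac1m\le\|(A_m-\mu)^{-1}\|\le\frac1m\exp\big(\mu^2+4|\mu|\big),
\qquad m>0,\quad \mu\in\R.
\end{equation}

Both arguments have precedents. Semor\'adov\'a and Siegl
\cite[Thm.~3.2]{SemoradovaSiegl} bounded the resolvent difference of two accretive
Schr\"odinger operators with potentials $Q_1$, $Q_2$ in terms of
$(Q_1-Q_2)/((Q_1+1)(Q_2+1))$, using the separation of the graph norms.
Lemma~\ref{lem:compare} is a Dirac version of their idea. What we add is that, by
\eqref{recip.intro}, it applies to the linearisation on all of $\R$. Deriving a
differential inequality for a resolvent from a commutator is Mourre's method
\cite{Mourre}; see \cite[Lem.~7]{FroeseHerbst} for its use with the Stark operator
and the commutator with $p$. The identity \eqref{square} appears, for $a=0$, in
\cite[Sec.~3.2]{ANS}, and the function \eqref{zero.mode} is the zero mode of Jackiw
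and Rebbi \cite{JackiwRebbi}, cf.~\cite[Rem.~2.2]{ANS}. Everything that we use is
proved below. We do not treat the other topics of \cite{ANS}, such as the exact
asymptotics of $\|G(\mu)\|$ as $|\mu|\to\infty$ or potentials with two turning
points.

Section~\ref{sec:results} contains the statements. The proofs for the realisation
of $H$, for the Airy-Dirac operator and for general $V$ follow in
Sections~\ref{sec:real}, \ref{sec:Airy} and \ref{sec:general}, respectively.

\subsection{Notation}

The norm and the inner product (linear in the first entry) of $L^2=L^2(\R,\C^2)$
are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $H^1=H^1(\R,\C^2)$. A scalar
function $W$ is identified with the multiplication operator on
$\Dom(W)=\{u\in L^2: Wu\in L^2\}$. We use $p=-i\partial_x$ and the Pauli matrices
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
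\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Since $\sigma_1$ and $\sigma_3$ anticommute,
\begin{equation}\label{free}
\|(p\sigma_1+m\sigma_3)u\|^2=\|pu\|^2+m^2\|u\|^2,\qquad u\in H^1.
\end{equation}
An operator is called invertible if it has a bounded, everywhere defined inverse.
We recall that a closed densely defined operator is invertible if both it and its
adjoint are bounded below. We write $f\ls g$ if $f\le Cg$ with a constant $C$ that
depends only on $V$ and $m$, and $f\approx g$ if $f\ls g\ls f$.

\section{Summary of results}
\label{sec:results}

\subsection{\texorpdfstring{$L^2$}{L2}-realisation}

Let $m>0$ and $a\in\R$, and let $W\in C^1(\R,\R)$ satisfy
\begin{equation}\label{sep}
|W'(x)|\le\alpha W(x)^2+K,\qquad x\in\R,
\end{equation}
with some $\alpha\in[0,1)$ and $K\ge0$. The operator $S:=p\sigma_1+m\sigma_3-a$ is
symmetric on $H^1$, and we define
\begin{equation}\label{T.def}
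T_W:=S+iW,\qquad \Dom(T_W):=H^1\cap\Dom(W).
\end{equation}

\begin{proposition}\label{prop:T}
Let $W$ satisfy \eqref{sep} and let $T_W$ be as in \eqref{T.def}.
\begin{enumerate}[\upshape (i)]
\item\label{T.i} $T_W$ is closed, $T_W^*=T_{-W}$, and for all $u\in\Dom(T_W)$
\begin{equation}\label{graph}
\|Su\|^2+(1-\alpha)\|Wu\|^2\le\|T_{\pm W}u\|^2+K\|u\|^2.
\end{equation}
\item\label{T.ii} If $a=0$, then $T_W$ is invertible and $\|T_W^{-1}\|\le 1/m$.
\item\label{T.iii} If $T_W$ is invertible and
$\limsup_{x\to-\infty}W(x)<0<\liminf_{x\to+\infty}W(x)$, then
$\|T_W^{-1}\|\ge1/m$.
\end{enumerate}
\end{proposition}

\subsection{The Airy-Dirac operator}

For $m>0$, let
\begin{equation}\label{Am.def}
A_m:=p\sigma_1+m\sigma_3+ix,\qquad \Dom(A_m):=H^1\cap\Dom(x).
\end{equation}

\begin{theorem}\label{thm:Airy}
For all $m>0$ and $\mu\in\R$, the operator $A_m-\mu$ is invertible and
\begin{equation}\label{Airy.bound}
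1\le m\,\|(A_m-\mu)^{-1}\|\le\exp\big(\mu^2+4|\mu|\big).
\end{equation}
\end{theorem}

This is all that Theorem~\ref{thm:main} requires from $A_m$. The next statement,
which recovers \cite[Thm.~2.5~(i)]{ANS}, is used only for the pseudospectral curves
in Corollary~\ref{cor:curves}.

\begin{proposition}\label{prop:small}
Let $R>0$. Uniformly in $m>0$ and $\mu\in[-R,R]$,
\[
\|(A_m-\mu)^{-1}\|=\frac{\exp(\mu^2)}{m}+\BigO(1).
\]
\end{proposition}

\subsection{General potentials}

Our hypotheses on $V$ are those of \cite[Asm.~2.7]{ANS}.

\begin{assumption}\label{asm:V}
Let $V\in C^1(\R,\R)\cap C^2((x_0,\infty),\R)$ with some $x_0\ge0$, and suppose
that
\begin{enumerate}[\upshape (i)]
\item\label{V.sep} $|V'|\le\alpha V^2+M$ on $\R$, with some $\alpha\in(0,1)$ and
$M>0$;
\item\label{V.mon} $V'>0$ on $(x_0,\infty)$ and $V(x)\to+\infty$ as $x\to+\infty$;
\item\label{V.left} $V$ is bounded above on $(-\infty,0)$;
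\item\label{V.der} $V'(x)\approx V(x)/x$ and $|V''(x)|\ls V'(x)/x$ for $x>x_0$.
\end{enumerate}
\end{assumption}

For $m>0$, we realise \eqref{H.intro} as
\begin{equation}\label{H.def}
H:=p\sigma_1+m\sigma_3+iV,\qquad\Dom(H):=H^1\cap\Dom(V).
\end{equation}
For large $b$, the equation $V(x_b)=b$ has exactly one solution, and
$x_b\to+\infty$ as $b\to+\infty$. Given a real function $a(b)$, we put
$\la_b:=a(b)+ib$ and define $m_b$ and $\mu_b$ by \eqref{mb.mub}.

\begin{theorem}\label{thm:main}
Let $m>0$, let $V$ satisfy Assumption~\ref{asm:V} and let $H$ be as in
\eqref{H.def}. Suppose that
\begin{equation}\label{theta}
\theta_b:=\big(x_b^{-1}+b^{-1}\big)\exp\big(\mu_b^2+4|\mu_b|\big)\to0,
\qquad b\to+\infty.
\end{equation}
Then $\la_b\in\rho(H)$ for all sufficiently large $b$, and as $b\to+\infty$
\begin{equation}\label{main}
\|(H-\la_b)^{-1}\|=\|(A_{m_b}-\mu_b)^{-1}\|\,V'(x_b)^{-\frac12}
\big(1+\BigO(\theta_b)\big).
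\end{equation}
In particular, if $\mu_b=\BigO(1)$, then \eqref{main} holds with the remainder
$\BigO(x_b^{-1}+b^{-1})$, and so \eqref{ANS.thm} holds.
\end{theorem}

On the imaginary axis the remainder vanishes altogether. This and the shape of the
pseudospectral curves sharpen \cite[Cor.~2.9~(i), (ii)]{ANS}.

\begin{corollary}\label{cor:curves}
Let $m$, $V$ and $H$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[\upshape (i)]
\item For all sufficiently large $b$, we have $\|(H-ib)^{-1}\|=1/m$.
\item If $V'(x)\to+\infty$ as $x\to+\infty$ and $\mu_b=\BigO(1)$, then as
$b\to+\infty$
\[
\|(H-\la_b)^{-1}\|=\frac1m\exp\left(\frac{a(b)^2}{V'(x_b)}\right)
\left(1+\BigO\big(x_b^{-1}+V'(x_b)^{-\frac12}\big)\right).
\]
Thus for $\eps\in(0,m]$, the resolvent norm tends to $1/\eps$ along the curves
$a(b)^2=V'(x_b)\log(m/\eps)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Lemma~\ref{lem:pointwise} below, $W=V-b$ satisfies \eqref{sep} for large
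$b$. Apply Proposition~\ref{prop:T}~\ref{T.ii} and \ref{T.iii}.

(ii) Insert Proposition~\ref{prop:small} into \eqref{main}, and note that
$b^{-1}\ls x_b^{-1}$ for large $b$ because $b/x_b\approx V'(x_b)\to+\infty$.
\end{proof}

\begin{example}
For $V(x)=x^3$ and $a(b)^2=3b^{\frac23}\log(m/\eps)$, we obtain
$\|(H-\la_b)^{-1}\|=\eps^{-1}(1+\BigO(b^{-\frac13}))$. The remainder in
\cite[Ex.~2.11]{ANS} is $\BigO(b^{-\frac16})$.
\end{example}

\section{\texorpdfstring{$L^2$}{L2}-realisation -- proofs}
\label{sec:real}

\begin{proof}[Proof of Proposition~\ref{prop:T}]
(i) Let first $u\in H^1$ have compact support. Since $S$ is symmetric and
$i[S,W]=W'\sigma_1$,
\begin{equation}\label{square}
\|T_{\pm W}u\|^2=\|Su\|^2+\|Wu\|^2\pm\langle W'\sigma_1u,u\rangle,
\end{equation}
and \eqref{graph} follows from \eqref{sep}.

Next, let $u\in L^2$ be such that $f:=(S+iW)u$, taken in the sense of
distributions, lies in $L^2$. Then $u\in H^1_{\rm loc}$. Put $u_n:=\chi(\cdot/n)u$,
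where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. In $L^2$, we have $u_n\to u$
and
\[
T_Wu_n=\chi(\cdot/n)f-in^{-1}\chi'(\cdot/n)\sigma_1u\to f.
\]
By \eqref{graph} for $u_n-u_k$ and by \eqref{free}, the sequences $Wu_n$ and $pu_n$
converge in $L^2$. Hence $u\in\Dom(T_W)$, and $u$ satisfies \eqref{graph} with the
upper sign. So $\Dom(T_W)$ is the maximal domain of $S+iW$, which gives
$T_{-W}^*\subset T_W$. The opposite inclusion holds because $S$ and $W$ are
symmetric. Thus $T_W=T_{-W}^*$ is closed. The remaining claims follow on replacing
$W$ by $-W$.

(ii) For $a=0$, we have $\sigma_3T_{\pm W}=m+i(p\sigma_2\pm W\sigma_3)$, and the
operator in parentheses is symmetric. Therefore
\[
m\|u\|^2=\Re\langle\sigma_3T_{\pm W}u,u\rangle\le\|T_{\pm W}u\|\,\|u\|,
\qquad u\in\Dom(T_W),
\]
so both $T_W$ and $T_W^*$ are bounded below by $m$.

(iii) The function
\begin{equation}\label{zero.mode}
\psi(x):=\exp\left(-\int_0^xW(t)\,\dd t-iax\right)
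\begin{pmatrix}1\\-1\end{pmatrix}
\end{equation}
decays exponentially and solves $(S+iW)\psi=m\sigma_3\psi$. It thus belongs to the
maximal domain $\Dom(T_W)$, and $\|T_W\psi\|=m\|\psi\|$.
\end{proof}

\section{The Airy-Dirac operator -- proofs}
\label{sec:Airy}

\subsection{The bound for all masses}

\begin{proof}[Proof of Theorem~\ref{thm:Airy}]
The operator $T:=A_m-\mu$ is of the form \eqref{T.def} with $W(x)=x$ and $a=\mu$,
and \eqref{sep} holds with $\alpha=0$ and $K=1$. By Proposition~\ref{prop:T},
$0\in\rho(A_m)$, $\|A_m^{-1}\|\le1/m$, and the lower bound in \eqref{Airy.bound}
holds at each real point of $\rho(A_m)$.

Let $\mu\in\rho(A_m)\cap\R$, $G=G(\mu):=T^{-1}$ and $r=r(\mu):=\|G\|$. By
\eqref{free} and \eqref{graph},
\[
\|pu\|\le\|Su\|+|\mu|\,\|u\|\le\|Tu\|+(1+|\mu|)\|u\|,\qquad u\in\Dom(T),
\]
and the same is true with $T^*$ in place of $T$. Hence
\begin{equation}\label{pG}
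\|pG\|+\|pG^*\|\le2+2(1+|\mu|)r.
\end{equation}
For $u,v\in\Dom(T)$, we have $\langle Su,pv\rangle=\langle pu,Sv\rangle$, so an
integration by parts gives the weak form of $[p,T]=1$,
\[
\langle Tu,pv\rangle-\langle pu,T^*v\rangle
=-\langle xu,v'\rangle-\langle u',xv\rangle=\langle u,v\rangle.
\]
With $u=Gf$ and $v=G^*g$, where $f,g\in L^2$, this reads
\[
\langle G^2f,g\rangle=\langle f,pG^*g\rangle-\langle pGf,g\rangle.
\]
Thus $\|G^2\|\le2+2(1+|\mu|)r$ by \eqref{pG}. Using this bound if $r\ge1$, and
$\|G^2\|\le r^2\le r$ otherwise, we obtain
\begin{equation}\label{diff.ineq}
\|G'(\mu)\|=\|G(\mu)^2\|\le(4+2|\mu|)\,r(\mu).
\end{equation}

Let $J$ be the largest open interval in $\rho(A_m)\cap\R$ that contains $0$. By
\eqref{diff.ineq} and Gronwall's inequality,
\[
r(\mu)\le r(0)\exp\big(\mu^2+4|\mu|\big)\le\frac1m\exp\big(\mu^2+4|\mu|\big),
\qquad\mu\in J.
\]
Since $r(\mu)\ge1/\dist(\mu,\sigma(A_m))$, the interval $J$ has no finite endpoint,
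that is, $J=\R$.
\end{proof}

\subsection{Small masses}

This sub-section is not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $B:=p\sigma_1+ix-\mu$ on $\Dom(A_m)$, let $e_\pm:=(1,\pm1)^t/\sqrt2$ and let
$h(x):=\pi^{-\frac14}e^{-x^2/2}$. Write $u\in\Dom(A_m)$ as
$u=e^{i\mu x}w_+e_++e^{-i\mu x}w_-e_-$. Then
\[
Bu=ie^{i\mu x}(xw_+-w_+')\,e_++ie^{-i\mu x}(xw_-+w_-')\,e_-,
\]
in which the creation and annihilation operators $x\mp\partial_x$ appear. Consider
the unit vectors $\psi:=e^{-i\mu x}h\,e_-$ and $\phi:=e^{i\mu x}h\,e_+$. Expanding
$w_\pm$ in Hermite functions, we find
\begin{equation}\label{gap}
\|Bu\|^2\ge2\|u-\langle u,\psi\rangle\psi\|^2,\qquad\langle Bu,\phi\rangle=0.
\end{equation}
Moreover,
$\langle\sigma_3\psi,\phi\rangle=\int_\R h(x)^2e^{-2i\mu x}\,\dd x=e^{-\mu^2}$.

Now let $\|f\|=1$ and $u:=(A_m-\mu)^{-1}f$. All remainders below are bounded in
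terms of $R$ alone. By Theorem~\ref{thm:Airy}, $Bu=f-m\sigma_3u=\BigO(1)$ in $L^2$.
The inequality in \eqref{gap} gives $u=c\psi+\BigO(1)$ with
$c=\langle u,\psi\rangle$, and the equality gives
\[
\langle f,\phi\rangle=m\langle\sigma_3u,\phi\rangle=mc\,e^{-\mu^2}+\BigO(m).
\]
Hence $(A_m-\mu)^{-1}=m^{-1}e^{\mu^2}\langle\cdot,\phi\rangle\psi+\BigO(1)$ in the
operator norm.
\end{proof}

\section{General potentials -- proofs}
\label{sec:general}

We first compare $V$ with its tangent pointwise, then turn such a comparison into
one of resolvents, and finally rescale.

\subsection{Step 1: comparison of the potentials}

For large $b$, let
\begin{equation}\label{W.def}
\kappa:=V'(x_b),\qquad W(x):=V(x)-b,\qquad W_0(x):=\kappa(x-x_b).
\end{equation}
By Assumption~\ref{asm:V}~\ref{V.der}, $\kappa\approx b/x_b$.

\begin{lemma}\label{lem:pointwise}
Let $V$ satisfy Assumption~\ref{asm:V}. There is $C\ge1$ such that, for all
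sufficiently large $b$, we have on $\R$
\begin{equation}\label{pointwise}
|W-W_0|\le\frac Cb\,|W|\,|W_0|,\qquad |W'|\le\alpha W^2+C(1+\kappa).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $x_0\ge1$. Let $b$ be so large that $x_b>2x_0$ and $V\le b/2$ on
$(-\infty,x_0]$, and put $I:=[x_b/2,2x_b]$.

Consider first $x\in I$. Since $|(\log V')'|\ls1/x_b$ on $I$, we have
$V'\approx\kappa$ and $|V''|\ls\kappa/x_b$ there. This gives the second inequality
on $I$, and also $|W|\approx|W_0|$. By Taylor's formula,
\[
|W-W_0|\ls\frac{\kappa(x-x_b)^2}{x_b}=\frac{W_0^2}{\kappa x_b}
\approx\frac{|W|\,|W_0|}{b}.
\]

Now let $x\notin I$. Then $|W_0|\ge\kappa x_b/2\gs b$. We also have $|W|\gs b$.
Indeed, this holds at the endpoints of $I$, where $|W|\approx|W_0|$; it extends to
$(x_0,\infty)\setminus I$ by monotonicity; and $W\le-b/2$ on $(-\infty,x_0]$.
Therefore
\[
|W-W_0|\le|W|+|W_0|\ls\frac{|W|\,|W_0|}{b}.
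\]
It remains to bound $W'$ outside $I$. For $x\le x_0$, the inequality $V\le b/2$
implies $|V|\le|W|$, so $|W'|\le\alpha W^2+M$ by
Assumption~\ref{asm:V}~\ref{V.sep}. For $x>x_0$, we have
$|W'|\ls V\le|W|+b\ls W^2/b$, so $|W'|\le\alpha W^2$ if $b$ is large.
\end{proof}

\subsection{Step 2: comparison of the resolvents}

In the next lemma, $W$ and $W_0$ are arbitrary, and $T_W$, $T_{W_0}$ are defined by
\eqref{T.def} with the same $m$ and $a$.

\begin{lemma}\label{lem:compare}
Let $W,W_0\in C^1(\R,\R)$ satisfy \eqref{sep} with common constants
$\alpha\in[0,1)$ and $K\ge1$, and let $|W-W_0|\le\delta|W||W_0|$ on $\R$ with some
$\delta>0$. Suppose that $T_{W_0}$ is invertible and put
\[
r:=\|T_{W_0}^{-1}\|,\qquad\eta:=\frac{\delta K}{1-\alpha}.
\]
If $\eta(1+r)\le\frac12$, then $T_W$ is invertible and
\begin{equation}\label{compare}
\|T_W^{-1}-T_{W_0}^{-1}\|\le2\eta(1+r)^2.
\end{equation}
\end{lemma}

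\begin{proof}
Let $u\in\Dom(T_{W_0})$ and $v\in\Dom(T_W)=\Dom(T_W^*)$. Both lie in $H^1$, where
$S$ is symmetric, so
\[
\langle T_{W_0}u,v\rangle-\langle u,T_W^*v\rangle
=i\int_\R(W_0-W)\,u\cdot\overline v\,\dd x.
\]
The modulus of the integral is at most $\delta\|W_0u\|\,\|Wv\|$. Hence, by
\eqref{graph},
\begin{equation}\label{bilinear}
|\langle T_{W_0}u,v\rangle-\langle u,T_W^*v\rangle|
\le\eta\big(\|T_{W_0}u\|+\|u\|\big)\big(\|T_W^*v\|+\|v\|\big).
\end{equation}
The choice $u=T_{W_0}^{-1}v$ gives
\[
\|v\|\le r\|T_W^*v\|+\eta(1+r)\big(\|T_W^*v\|+\|v\|\big),
\]
and thus $\|v\|\le(2r+1)\|T_W^*v\|$. The pair $-W,-W_0$ satisfies the same
hypotheses with the same $r$, since $T_{-W_0}=T_{W_0}^*$. So we also have
$\|v\|\le(2r+1)\|T_Wv\|$. It follows that $T_W$ is invertible and
$\|T_W^{-1}\|\le2r+1$.

Finally, for $f,g\in L^2$, take $u=T_{W_0}^{-1}f$ and $v=(T_W^*)^{-1}g$ in
\eqref{bilinear}. This yields
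\[
|\langle(T_W^{-1}-T_{W_0}^{-1})f,g\rangle|\le\eta(1+r)(2r+2)\|f\|\,\|g\|.
\qedhere
\]
\end{proof}

\subsection{Step 3: scaling and conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa$, $W$ and $W_0$ be as in \eqref{W.def} and let $a=a(b)$, so that
$T_W=H-\la_b$. The unitary operator
$(Uu)(y):=\kappa^{-\frac14}u(x_b+\kappa^{-\frac12}y)$ satisfies
\[
UT_{W_0}U^{-1}=\kappa^{\frac12}(A_{m_b}-\mu_b).
\]
By Theorem~\ref{thm:Airy} and $\kappa^{\frac12}m_b=m$, the operator $T_{W_0}$ is
invertible, and
\begin{equation}\label{r.est}
r:=\|T_{W_0}^{-1}\|=\kappa^{-\frac12}\|(A_{m_b}-\mu_b)^{-1}\|,\qquad
1\le mr\le\exp\big(\mu_b^2+4|\mu_b|\big).
\end{equation}
In particular, $1+r\le(1+m)r$.

By Lemma~\ref{lem:pointwise} and $W_0'=\kappa$, the functions $W$ and $W_0$ satisfy
the hypotheses of Lemma~\ref{lem:compare} with $\delta=C/b$ and $K=C(1+\kappa)$.
Thus
\[
\eta\approx\frac{1+\kappa}{b}\approx b^{-1}+x_b^{-1},\qquad
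\eta(1+r)\ls\theta_b,
\]
and $\eta(1+r)\le\frac12$ for large $b$ by \eqref{theta}. Lemma~\ref{lem:compare}
now shows that $\la_b\in\rho(H)$ and
\[
\big|\,\|(H-\la_b)^{-1}\|-r\,\big|\le\|T_W^{-1}-T_{W_0}^{-1}\|
\le2\eta(1+r)^2\ls\theta_b\,r.
\]
In view of \eqref{r.est}, this is \eqref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlmogHelffer}
\textsc{Almog, Y., and Helffer, B.}
On the spectrum of non-selfadjoint Schr\"odinger operators with compact resolvent.
\emph{Comm. Partial Differential Equations 40} (2015), 1441--1466.

\bibitem{ANS}
\textsc{Arnal, A., Nguyen Duc, T., and Siegl, P.}
Resolvent estimates for one-dimensional Dirac operators with imaginary potentials.
arXiv:2606.16049, 2026.

\bibitem{ArnalSiegl}
\textsc{Arnal, A., and Siegl, P.}
Resolvent estimates for one-dimensional Schr\"odinger operators with complex
potentials.
\emph{J. Funct. Anal. 284} (2023), 109856.

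\bibitem{BordeauxMontrieux}
\textsc{Bordeaux Montrieux, W.}
Estimation de r\'esolvante et construction de quasimode pr\`es du bord du
pseudospectre.
arXiv:1301.3102, 2013.

\bibitem{Boulton}
\textsc{Boulton, L.}
The non-self-adjoint harmonic oscillator, compact semigroups and pseudospectra.
\emph{J. Operator Theory 47} (2002), 413--429.

\bibitem{FroeseHerbst}
\textsc{Froese, R., and Herbst, I.}
Resonances in the one dimensional Stark effect in the limit of small field.
arXiv:1907.03333, 2019.

\bibitem{Gerhat}
\textsc{Gerhat, B.}
Schur complement dominant operator matrices.
\emph{J. Funct. Anal. 286} (2024), 110195.

\bibitem{JackiwRebbi}
\textsc{Jackiw, R., and Rebbi, C.}
Solitons with fermion number $1/2$.
\emph{Phys. Rev. D 13} (1976), 3398--3409.

\bibitem{KrejcirikNguyen}
\textsc{Krej\v{c}i\v{r}\'{\i}k, D., and Nguyen Duc, T.}
Pseudomodes for non-self-adjoint Dirac operators.
\emph{J. Funct. Anal. 282} (2022), 109440.

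\bibitem{Mourre}
\textsc{Mourre, E.}
Absence of singular continuous spectrum for certain self-adjoint operators.
\emph{Comm. Math. Phys. 78} (1981), 391--408.

\bibitem{PravdaStarov}
\textsc{Pravda-Starov, K.}
A complete study of the pseudo-spectrum for the rotated harmonic oscillator.
\emph{J. London Math. Soc. 73} (2006), 745--761.

\bibitem{SemoradovaSiegl}
\textsc{Semor\'adov\'a, I., and Siegl, P.}
Diverging eigenvalues in domain truncations of Schr\"odinger operators with complex
potentials.
\emph{SIAM J. Math. Anal. 54} (2022), 5064--5101. Numbering as in
arXiv:2107.10557.

\end{thebibliography}

\end{document}
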